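# Minima in branching random walks: a short proof by splitting paths at their lowest point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry and Reed determined the expected minimum of a branching random walk to within $O(1)$ and proved exponential tail bounds around it. We give a short proof of their full theorem. We subtract one linear function from the positions and cut each line of descent at its lowest point. This cut gives the exponent $3/2$, the lower tail, and the second moment bound needed for the upper tail. The only random walk result we quote is the Berry–Esseen inequality.

## 1. Introduction

Consider a Galton–Watson tree with offspring distribution $B$ and mean $\mu=\mathbf EB>1$. Attach to its edges independent copies of a nonconstant real random variable $X$, independent of the tree. For a particle (vertex) $v$, let $|v|$ be its generation and $S_v$ the sum of the labels on the path from the root to $v$. Put
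$$M_n=\min_{|v|=n}S_v\quad(\min\varnothing=\infty),\qquad \Lambda(t)=\log \mathbf Ee^{tX}.$$
Let $\mathcal S$ be the event that the tree survives.

**Theorem.** *Suppose that*

1. *$\mathbf EB^2<\infty$;*
2. *$\mathbf Ee^{\lambda X}<\infty$ for some $\lambda>0$;*
3. *$t\Lambda'(t)-\Lambda(t)=\log\mu$ for some $t<0$ in the interior of $\{\Lambda<\infty\}$.*

*Then*
$$\mathbf E[M_n\mid\mathcal S]=\Lambda'(t)\,n-\frac{3}{2t}\log n+O(1),$$
*and there are $C,\delta>0$ such that, for all $n\ge1$ and $x\in\mathbb R$,*
$$\mathbf P\big(|M_n-\mathbf E[M_n\mid\mathcal S]|\ge x\;\big|\;\mathcal S\big)\le Ce^{-\delta x}.$$

For bounded $B$, this is Theorem 3 of Addario-Berry and Reed [1]. The step $X$ may be lattice or nonlattice.

Throughout, constants depend only on the laws of $X$ and $B$, and $C$ and $\delta$ may change from line to line. (The phrase "depending only on $X$" in [1] must be read with $B$ fixed. If $X$ is standard normal and $\mathbf P(B=2)=\varepsilon=1-\mathbf P(B=1)$, then $M_n$ tends in law to a normal variable of variance $n$ as $\varepsilon\to0$.)

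### Previous proofs

The proof in [1] uses the Bahadur–Rao theorem, a rotation argument and two lemmas on the shape of conditioned walks. It needs a curved barrier for the upper tail and five classes of particles for the lower tail. Hu and Shi [8] independently found the logarithmic term in probability, with error $o(\log n)$. Aïdékon and Shi [4] gave a simple proof of that weaker statement.

The simplest arguments I know that reach precision $O(1)$ are the following.

- Mallein [9] proves tightness with a logarithmically bent barrier, following Roberts's proof [11] for branching Brownian motion. He uses the spinal decomposition, local limit theorems for free and conditioned walks, and ballot estimates above curves.
- Bramson, Ding and Zeitouni [5, §2] treat nonlattice steps with $\mathbf EB^2<\infty$. Their second moment argument uses a straight barrier. Their first moment argument needs a curved barrier, with ballot estimates uniform over $n$-dependent changes of measure.
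- Aïdékon [3, §3.1] bounds the lower tail by killing the walk below a level and splitting paths at their minimum over a final fraction of the time interval. He uses ballot estimates for a two-level barrier and distinguishes three ranges of the splitting time.

These papers also prove results that we do not, such as sharp tail estimates, convergence in law, or tightness under weaker moment conditions.

### What is new

The contribution is the proof, and its main new step is Proposition 2. We give the two pieces of a path, before and after its lowest point, different exponential weights, and reconcile the weights by a fractional power. The whole lower tail then follows from one application of Jensen's inequality, with no barrier-crossing estimate and no cases.

As a result, we only need to count paths that start or end at their own minimum. Lemma 1 does this, using the same cut, and it also supplies both moments for the upper tail. No ballot theorem or local limit theorem is quoted, and there is no curved barrier or spine.

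The other ingredients are known. Identity (7) below is the Spitzer–Baxter identity [12], and we include its classical Wiener–Hopf proof. Extracting $n^{-3/2}$ estimates from it is standard for branching processes in random environment; see [2, §2]. Fractional moments of partition functions were used in [8]. The particles counted in Section 5 are a version of the leading particles of [10, 1], and the second moment computation is organized as in [5, §2.2]. The amplification in Section 6 follows [10, 1].

## 2. Preliminaries

### Normalization

Put
$$V(v)=|t|\big(S_v-\Lambda'(t)|v|\big),\qquad \ell_n=\tfrac32\log(n+1),\qquad W_n=\min_{|v|=n}V(v)-\ell_n .$$
We shall prove that
$$\mathbf P(|W_n|\ge x,\ \mathcal S)\le Ce^{-\delta x}\qquad(n\ge1,\ x\ge0).\tag{1}$$

This implies the theorem. Since $\mathbf P(\mathcal S)>0$, integrating (1) gives $\mathbf E[|W_n|\mid\mathcal S]=O(1)$. Both assertions then follow from (1) and the identity $M_n=\Lambda'(t)n+(\ell_n+W_n)/|t|$.

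The steps of $V$ are distributed as $\xi=|t|(X-\Lambda'(t))$. Condition 3 gives $\mu\mathbf Ee^{-\xi}=1$ and $\mathbf E[\xi e^{-\xi}]=0$. Let $(R_k)$ be the random walk from $0$ with step law $\mu e^{-x}\,\mathbf P(\xi\in dx)$. Its steps have mean zero and variance $\sigma^2>0$. They have moments of all orders, because $t$ is interior to $\{\Lambda<\infty\}$.

### The random walk input

The Berry–Esseen inequality [6, §XVI.5] applies to any centered walk with positive variance and finite third absolute moment. It gives a constant $D$ such that
$$\big|\mathbf P(R_k\in I)-\mathbf P(\sigma\sqrt k\,\mathcal N\in I)\big|\le Dk^{-1/2}$$
for all $k\ge1$ and all intervals $I$, where $\mathcal N$ is standard normal.

In particular, $R_k$ lies in any given unit interval with probability at most $Ck^{-1/2}$. Summing over unit intervals gives
$$\mathbf Ee^{-|R_k-y|/7}\le Ck^{-1/2}\qquad(k\ge1,\ y\in\mathbb R).\tag{2}$$

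Fix $L=\sigma\sqrt{2\pi}\,(D+2)$. Since $\ell_n=o(\sqrt n)$, we have $\sqrt n\,\mathbf P(\ell_n\le\sigma\sqrt n\,\mathcal N\le\ell_n+L)\to D+2$. Hence
$$\mathbf P(\ell_n\le R_n\le\ell_n+L)\ge n^{-1/2}\qquad\text{for all large }n.\tag{3}$$

### A line and a sequence of weights

Until the end of Section 5, fix $n\ge1$ and put
$$a=\ell_n/n,\qquad U(v)=V(v)-a|v|,\qquad \alpha_k=e^{ak}(k+1)^{-3/2}.$$
Thus $W_n=\min_{|v|=n}U(v)$. No constant below depends on $n$.

We have $\alpha_0=\alpha_n=1$. Since $\log\alpha_k$ is convex in $k$, it follows that $\alpha_k\le1$ for $0\le k\le n$. Moreover, there is an absolute constant $K\ge1$ such that
$$\sum_{i=0}^k\alpha_i\alpha_{k-i}\le K\alpha_k\quad(k\ge0),\qquad\qquad \sum_{k=0}^n\alpha_k\,\alpha_{n-k}^{3/4}\le K.\tag{4}$$

To see this, note that for $i+j=k$ the ratio
$$\frac{\alpha_i\alpha_j}{\alpha_k}=\left(\frac{k+1}{(i+1)(j+1)}\right)^{3/2}$$
is at most $1$, and also at most $\big(2/(\min(i,j)+1)\big)^{3/2}$. So the $3/4$-th powers of these ratios sum to at most $K=2\sum_{m\ge1}(2/m)^{9/8}$. The first bound follows because the ratios are at most $1$. The second follows by taking $k=n$ and using $\alpha_i\le\alpha_i^{3/4}$.

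## 3. Splitting at the lowest point

Call a line of descent $u_0,u_1,\dots,u_k$

- *falling* if $U(u_k)<U(u_i)$ for all $i<k$;
- *rising* if $U(u_i)\ge U(u_0)$ for all $i$.

No monotonicity is meant, and a path of length zero is both falling and rising. Every line of descent splits in exactly one way into a falling path followed by a rising path: cut it where $U$ first attains its minimum.

Define the finite measures
$$\nu_k(\cdot)=\mathbf E\,\#\{v:|v|=k,\ U(v)\in\cdot\,\}.$$
Then $\nu_k=\nu_1^{*k}$. By the definition of $R$, for measurable $g\ge0$,
$$\int g\,d\nu_k=\mathbf E\big[e^{R_k}g(R_k-ak)\big].\tag{5}$$

Define $\nu_k^-$ and $\nu_k^+$ in the same way as $\nu_k$, but counting only those $v$ whose path from the root is falling or rising, respectively. The unique splitting and the branching property give
$$\nu_k=\sum_{i=0}^k\nu_i^-*\nu_{k-i}^+.\tag{6}$$

Set
$$\gamma=6/7,\qquad\beta=8/7.$$
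What matters is that $\gamma<1<\beta$, and that $\gamma/\beta=3/4$ exceeds $2/3$, which is why (4) holds.

**Lemma 1.** *For all $k\ge0$,*
$$\int e^{-\gamma x}\,\nu_k^-(dx)\le C\alpha_k,\qquad \int e^{-\beta x}\,\nu_k^+(dx)\le C\alpha_k .$$
*Moreover, $\nu_n^+([0,L])\ge1$ if $n$ is large enough.*

*Proof.* We use formal power series in $s$ whose coefficients lie in the commutative algebra of finite signed measures on $\mathbb R$ under convolution. Let $G^\pm=\sum_{k\ge0}\nu_k^\pm s^k$. Both series have constant term $\delta_0$, the unit of the algebra. By (6), $G^-G^+=(1-s\nu_1)^{-1}$, so
$$\log G^-+\log G^+=\sum_{k\ge1}\frac{\nu_k}{k}\,s^k .$$

For $k\ge1$, the measure $\nu_k^-$ is carried by $I^-=(-\infty,0)$, and $\nu_k^+$ is carried by $I^+=[0,\infty)$. Each half-line is closed under addition, so the coefficients of $\log G^\pm$ are also carried by $I^\pm$. The half-lines are disjoint. Therefore the $k$th coefficient of $\log G^\pm$ is the restriction of $\nu_k/k$ to $I^\pm$, which we call $\pi_k^\pm$. Exponentiating gives, for $k\ge1$,
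$$\nu_k^\pm=\sum_{r=1}^k\frac1{r!}\sum_{\substack{k_1+\dots+k_r=k\\ k_1,\dots,k_r\ge1}}\pi_{k_1}^\pm*\dots*\pi_{k_r}^\pm .\tag{7}$$

Write $\theta^-=\gamma$ and $\theta^+=\beta$. On $I^\pm$ we have $e^xe^{-\theta^\pm x}=e^{-|x|/7}$. By (5) and (2), there is a constant $A$ such that
$$\int e^{-\theta^\pm x}\,\pi_k^\pm(dx)\le\frac{e^{ak}}{k}\,\mathbf Ee^{-|R_k-ak|/7}\le A\alpha_k .$$
Integrate $e^{-\theta^\pm x}$ against (7), which turns convolutions into products. Applying the first bound in (4) a total of $r-1$ times to the $r$th term gives
$$\int e^{-\theta^\pm x}\,\nu_k^\pm(dx)\le\sum_{r\ge1}\frac{A^rK^{r-1}}{r!}\,\alpha_k\le e^{AK}\alpha_k .$$
For $k=0$ the integral equals $1=\alpha_0$.

Finally, keep only the term $r=1$ in (7). By (5) and (3), for large $n$,
$$\nu_n^+([0,L])\ge\frac{\nu_n([0,L])}{n}\ge\frac{e^{\ell_n}}{n}\,\mathbf P(\ell_n\le R_n\le\ell_n+L)\ge1.\qquad\square$$

## 4. The lower tail

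**Proposition 2.** *We have $\mathbf Ee^{-\gamma W_n}\le C$. Consequently $\mathbf P(W_n\le-x)\le Ce^{-\gamma x}$ for all $x\ge0$.*

*Proof.* For $|u|=k\le n$, let
$$Y_u=\sum_v e^{-\beta(U(v)-U(u))},$$
where the sum is over the descendants $v$ of $u$ in generation $n$ for which the path from $u$ to $v$ is rising. (If $k=n$, then $Y_u=1$.) By Lemma 1, the conditional mean of $Y_u$ given the first $k$ generations is at most $C\alpha_{n-k}$.

Suppose that $v$ attains the minimum $W_n$, and let $u$ be the splitting point of its path from the root. Since $\gamma=\frac34\beta$,
$$e^{-\gamma W_n}=e^{-\gamma U(u)}\big(e^{-\beta(U(v)-U(u))}\big)^{3/4}\le e^{-\gamma U(u)}\,Y_u^{3/4}.$$
If generation $n$ is empty, then $e^{-\gamma W_n}=0$. In either case,
$$e^{-\gamma W_n}\le\sum_{k=0}^n\ \sum_{\substack{|u|=k\\ \text{path to }u\text{ falling}}}e^{-\gamma U(u)}\,Y_u^{3/4}.$$
Take expectations, conditioning the $k$th term on the first $k$ generations. Jensen's inequality, Lemma 1 and (4) give
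$$\mathbf Ee^{-\gamma W_n}\le C\sum_{k=0}^n\alpha_k\,\alpha_{n-k}^{3/4}\le CK .$$
The tail bound follows from Markov's inequality. $\square$

## 5. Reaching the right level with positive probability

**Proposition 3.** *There is $p>0$ such that $\mathbf P(W_n\le L)\ge p$ for all $n\ge1$.*

*Proof.* Since $R_1$ has mean zero, $\mathbf P(\xi\le0)>0$. So $\mathbf P(W_n\le L)>0$ for each $n$, and we may assume that $n$ is large.

Call a particle $v$ of generation $n$ *good* if its path from the root is rising and $U(v)\le L$. Let $N$ be the number of good particles. By Lemma 1, $\mathbf EN\ge1$.

Consider a particle $u$ of generation $n-j$ whose path from the root is rising, with $U(u)=y\ge0$. Let $h_j(y)$ be the conditional expected number of its good descendants, given the first $n-j$ generations.

Split the path from $u$ to a good descendant into a falling part with displacement $x$ and a rising part with displacement $z$. Then $y+x\ge0$ and $y+x+z\le L$. Hence $\gamma(y+x)+\beta z\le\beta L$, that is,
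$$1\le e^{\beta L-\gamma y}\,e^{-\gamma x}\,e^{-\beta z}.$$
Sum over the length $i$ of the falling part, and use Lemma 1 and (4):
$$h_j(y)\le e^{\beta L-\gamma y}\sum_{i=0}^j\int e^{-\gamma x}\nu_i^-(dx)\int e^{-\beta z}\nu_{j-i}^+(dz)\le C\alpha_j\,e^{-\gamma y}.\tag{8}$$

Now count ordered pairs of distinct good particles according to their last common ancestor $u$. Given the number of children of $u$, the numbers of good particles in the children's subtrees are independent, each with mean $h_j(y)/\mu$. Therefore
$$\mathbf E[N(N-1)]=\frac{\mathbf E[B(B-1)]}{\mu^2}\sum_{k=0}^{n-1}\int h_{n-k}(y)^2\,\nu_k^+(dy)\le C\sum_{k=0}^{n-1}\alpha_k\,\alpha_{n-k}^2\le CK .$$
The first inequality uses (8), $2\gamma\ge\beta$ and Lemma 1. The second uses $\alpha_{n-k}\le1$ and (4).

By the Cauchy–Schwarz inequality and $\mathbf EN\ge1$,
$$\mathbf P(W_n\le L)\ge\mathbf P(N>0)\ge\frac{(\mathbf EN)^2}{\mathbf EN+CK}\ge\frac1{1+CK}.\qquad\square$$

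## 6. The upper tail

**Proposition 4.** *For all $n\ge1$ and $x\ge0$, we have $\mathbf P(W_n>L+x,\ \mathcal S)\le Ce^{-\delta x}$.*

*Proof.* By condition 2, $\rho=\mu\mathbf Ee^{\eta\xi}$ is finite for some $\eta>0$. Choose $\varepsilon>0$ with $\max(\rho,1)^\varepsilon\le e^{\eta/2}$, and put $k=\lfloor\varepsilon x\rfloor$. For each $i\le k$, Markov's inequality gives
$$\mathbf P\big(V(u)>x\text{ for some }|u|=i\big)\le\rho^ie^{-\eta x}\le e^{-\eta x/2}.\tag{9}$$
If $n\le k$, then (9) with $i=n$ proves the claim, because generation $n$ is nonempty on $\mathcal S$.

Let $n>k$, and let $Z_k$ be the size of generation $k$. Suppose that $W_n>L+x$ and that $V(u)\le x$ for all $|u|=k$. Then no such $u$ has a descendant $v$ in generation $n$ with $V(v)-V(u)\le\ell_{n-k}+L$. By Proposition 3, given the first $k$ generations, each $u$ independently has such a descendant with probability at least $p$. Hence
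$$\mathbf P(W_n>L+x,\ \mathcal S)\le e^{-\eta x/2}+\mathbf E\big[(1-p)^{Z_k};\,Z_k\ge1\big].$$

The last expectation equals $f_k(1-p)-f_k(0)$, where $f_k$ is the $k$th iterate of $f(s)=\mathbf Es^B$. For every $s\in[0,1)$, the iterates $f_k(s)$ converge to the extinction probability $q<1$ [7, Ch. I]. The function $f$ is strictly convex and fixes both $q$ and $1$, so $f'(q)<1$ and the convergence is geometric. Thus $f_k(1-p)-f_k(0)\le Ce^{-ck}$ for some $c>0$. Since $k>\varepsilon x-1$, the claim follows. $\square$

Propositions 2 and 4 together give (1), which proves the theorem. $\blacksquare$
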